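# Driven Brownian coagulation of stiff polymers: the scaling limit and the gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous analysis of the mean-field Brownian coagulation of stiff polymers driven by a source of monomers. We prove that the large clusters, whose size grows as $t^2$, converge to a unique scaling form. The scaling function turns out to be that of the same system without a source. The cluster density decays as $\Lambda_0/t$ with $1.31<\Lambda_0<1.33$, which excludes the value $\frac43$ suggested by simulations. We also find the exact exponential profile of the gap that separates the monomers from the large clusters. It is expressed through error functions and has a corner at $k\approx0.43\,t$, where the density is $e^{-\sigma t+o(t)}$ with $\sigma\approx1.56$. The main tool is a comparison principle that appears once a time-dependent dilation is factored out.

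## I. Introduction

Irreversible aggregation fed by a steady supply of monomers is a basic model of aerosol formation and polymerization. Its mean-field description goes back to Smoluchowski [1] and is reviewed in [2]. The densities $c_k(t)$ of clusters of mass $k$ obey

$$\dot c_k=\frac12\sum_{i+j=k}K_{i,j}c_ic_j-c_k\sum_{j\ge1}K_{k,j}c_j+\delta_{k,1}.\tag{1}$$

Brownian clusters of fractal dimension $1/a$ have $K_{i,j}=(i/j)^a+(j/i)^a+2$.

Krapivsky and Connaughton [3] argued that the distribution becomes stationary for $a<\frac12$. For $a>\frac12$ they found that it splits into a layer of small clusters and a growing population of large ones, with a gap in between. Their most detailed predictions concern stiff polymers, $a=1$, for which

$$K(x,y)=\frac xy+\frac yx+2=\frac{(x+y)^2}{xy}.\tag{2}$$

They proposed the scaling form $c_k\simeq t^{-3}F(k/t^2)$ and a cluster density $\Lambda_0/t$, and their simulations gave $\Lambda_0\approx\frac43$. They also predicted a minimal density of order $e^{-2t}$ at $k\approx t$, although the simulations pointed to a smaller rate.

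Part of this picture has since been proved. Stationary states exist exactly when $a<\frac12$ [4]. Self-similar solutions of the formal large-size equations exist for $a<\frac12$ [5] and for $\frac12\le a<1$ [6]. These works do not prove convergence to those solutions. Moreover, Ref. [6] and the formal analysis in [7] exclude kernels that grow linearly in the larger mass, such as (2).

Convergence to a scaling form is known for an addition model with input [8]. Without input it is known for the solvable kernels [9] and for small bounded perturbations of the constant kernel [10]. Further results on scaling functions concern the kernels $2(xy)^{-\alpha}$ [11] and $1/x+1/y$ [12]. We know of no earlier proof of convergence in the non-stationary regime of driven Brownian coagulation.

In this paper we settle the case of stiff polymers. Write $M_p=\sum_kk^pc_k$. For every initial state with finite moments, in particular the empty one, we prove three statements.

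**(i) Scaling.** For every bounded continuous function $\varphi$,

$$\lim_{t\to\infty}\,t\sum_{k\ge2}c_k(t)\,\varphi(k/t^2)=\int_0^\infty\varphi(x)F(x)\,dx.\tag{3}$$

With $m_p=\int x^pF\,dx$ and $n=m_0$, the function $F$ is the only nonnegative solution of

$$F'-\Big[\frac1{x^2}-\frac{2(1-n)}x+m_{-1}\Big]F+\int_0^x\frac{dy}y\,F(y)F(x-y)=0\tag{4}$$

with $m_1=1$ and finite $m_{-1}$ and $m_3$. In addition,

$$tc_1\to1,\qquad tM_0\to\Lambda_0=1+n,\qquad t^{1-2p}M_p\to m_p\quad(p>0).\tag{5}$$

**(ii) Cluster density.** The amplitude satisfies

$$1.31<\Lambda_0<1.33.\tag{6}$$

**(iii) The gap.** Let $S$ be the explicit function defined in Sec. IV A. For every $R>0$,

$$\lim_{t\to\infty}\ \max_{1\le k\le Rt}\big|t^{-1}\ln c_k(t)+S(k/t)\big|=0.\tag{7}$$

The function $S$ has a single maximum, $\sigma\approx1.56$, at a corner $\xi_*\approx0.43$. Hence the bottom of the gap is at

$$k_{\min}\simeq\xi_*t,\qquad c_{\min}=e^{-\sigma t+o(t)}.\tag{8}$$

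Statement (i) proves the scaling conjectured in [3], with a corrected equation for $F$. Statements (ii) and (iii) correct the quantitative predictions.

In Sec. II we bound the moments and show that on large scales the source acts as a dilation. In Sec. III we prove that the limiting problem has only one solution, which gives (i) and (ii). Section IV treats the gap. Two calculations are placed in appendices.

## II. Brownian coagulation of stiff polymers

We consider any nonnegative solution of (1)–(2) whose moments are bounded on finite time intervals. Since $K_{i,j}\le2(i+j)$, the usual truncation argument provides such a solution for all initial data with finite moments. We choose the origin of time so that $M_1=t$. Then (1) reads

$$\dot c_k=k\sum_{j<k}\frac{c_j}j\,c_{k-j}-c_k\Big(kM_{-1}+\frac tk+2M_0\Big)+\delta_{k,1}.\tag{9}$$

Throughout, $\Delta\varphi=\varphi(x+y)-\varphi(x)-\varphi(y)$, and $C$ denotes constants that may change from line to line.

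### A. Bounds on the moments

From $\dot c_1\le1-tc_1$ and $\dot c_2\le2c_1^2-\frac12tc_2$ we get $c_1\le t^{-1}+O(t^{-3})$ and $c_2=O(t^{-3})$.

Let $N_p=\sum_{k\ge3}k^pc_k$, so that $N_1=t-O(1/t)$. Clusters with $k\ge3$ are created from monomers and dimers at a rate $O(t^{-4})$. When such a cluster absorbs a monomer or a dimer, $N_0$ is unchanged and $N_{-1}$ decreases. Adding the mergers among these clusters and using the Cauchy–Schwarz inequality, we find

$$\begin{aligned}\dot N_0&\le Ct^{-4}-N_0^2-N_1N_{-1}\le Ct^{-4}-2N_0^2,\\ \dot N_{-1}&\le Ct^{-4}-N_1N_{-2}-2N_0N_{-1}\le Ct^{-4}-N_1N_{-1}^2/N_0.\end{aligned}\tag{10}$$

The first line gives $\limsup tN_0\le\frac12$. Hence $N_1/N_0\ge t^2$ at large times, and $At^{-3}$ is a supersolution of the second line for large $A$. Returning to the equation for $c_1$, we obtain

$$\begin{gathered}c_1=t^{-1}+O(t^{-3}),\qquad M_{-1}=t^{-1}+O(t^{-3}),\\ N_{-1}=O(t^{-3}),\qquad\limsup tM_0\le\tfrac32.\end{gathered}\tag{11}$$

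For integer $p\ge2$ there are positive numbers $a_{p,l}$ such that

$$\dot M_p=1+pM_0M_p+\sum_{l=1}^{p-1}a_{p,l}M_lM_{p-l}.\tag{12}$$

For $p=3$ the sum equals $9tM_2\le9t^{3/2}M_3^{1/2}$. Since $3\cdot\frac32<5$, the function $At^5$ is a supersolution for large $A$. Thus $M_3=O(t^5)$ and $M_2=O(t^3)$. Since $\frac32p<2p-1$ for $p>2$, induction gives $M_p=O(t^{2p-1})$ for all integers $p\ge1$.

### B. The source acts as a dilation

For large $T$ define the measures

$$f^T_t=T\sum_{k\ge3}c_k(Tt)\,\delta_{\epsilon k},\qquad\epsilon=\frac1{T^2t},\tag{13}$$

and write $\langle\varphi,f\rangle=\int\varphi\,df$. Take $\varphi\in C_c^2(0,\infty)$ and let $t$ range over a compact subset of $(0,\infty)$. For large $T$, Eq. (1) gives

$$\begin{aligned}\frac d{dt}\langle\varphi,f^T_t\rangle={}&\frac12\iint K\Delta\varphi\,df^T_t\,df^T_t-\frac1t\langle x\varphi',f^T_t\rangle\\&+\sum_{j=1,2}Tc_j(Tt)\,\big\langle K(x,j\epsilon)[\varphi(x+j\epsilon)-\varphi(x)],f^T_t\big\rangle.\end{aligned}\tag{14}$$

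The function in the last bracket equals $x\varphi'+O(\epsilon)$ uniformly in $x$. Also $Tc_1(Tt)\to1/t$ and $Tc_2(Tt)\to0$. The last two terms of (14) therefore cancel in the limit. Transport by small clusters was derived formally for $a<1$ in [6]. For $a=1$ it is a pure dilation, which the factor $t$ in $\epsilon$ removes.

The bounds of Sec. II A make the measures $f^T_t$ tight at zero and at infinity. Since $K|\Delta\varphi|\le C(x+y)$, they also give equicontinuity in $t$ and allow us to pass to the limit in the quadratic term. Every sequence $T\to\infty$ thus has a subsequence along which $f^T_t$ converges weakly, for all $t>0$, to a weakly continuous solution of the *undriven* equation

$$\frac d{dt}\langle\varphi,f_t\rangle=\frac12\iint K\Delta\varphi\,df_t\,df_t.\tag{15}$$

For some constant $B$, its moments satisfy

$$M_1[f]=1,\qquad M_0[f]\le\frac1{2t},\qquad M_{-1}[f]\le\frac B{t^2},\qquad M_3[f]\le B^2t^2.\tag{16}$$

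Following the terminology of [9], we call a solution of (15)–(16) on $0<t<\infty$ *eternal*. By cutting off and using dominated convergence, (15) extends to $\varphi=1$, to $\varphi=x^2$, and to Lipschitz functions vanishing at the origin.

## III. The large clusters

We now prove that there is only one eternal solution. Three known ideas enter. Integrated tails were used to compare solutions of coagulation equations in [13]. The order used below is a weighted relative of the 3-convex order of [14]. Comparing solutions of a monotone system up to rescaling is the idea behind Birkhoff's projective metric [15].

### A. A hidden comparison principle

Let $f$ be eternal and let $\mu(t)>0$ be any solution of $\dot\mu=-M_0[f]\,\mu$. Let $g_t$ be the image of $f_t$ under $x\mapsto\mu(t)x$. It has mass $\mu$ and the same number of clusters as $f_t$. It obeys

$$\frac d{dt}\langle\varphi,g\rangle=\frac12\iint\Gamma_\varphi\,dg\,dg,\qquad\Gamma_\varphi=K\Delta\varphi-x\varphi'(x)-y\varphi'(y).\tag{17}$$

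Its second moment $q=\mu^2M_2[f]$ satisfies $\dot q=2\mu^2$. By (16), $q\le Bt\mu^2$, so $\dot q\ge2q/(Bt)$. With $\gamma=1/B$ we obtain

$$q(t)=2\int_0^t\mu^2\,dr,\qquad q(s)\le Bt\,\mu(t)^2(s/t)^{2\gamma}\quad(s\le t).\tag{18}$$

Let $\tilde g,\tilde\mu,\tilde q$ come in the same way from a second eternal solution $\tilde f$, with the same $B$. A bar will denote the average of the two solutions. We compare them through

$$H(z,t)=\langle\varphi_z,\,g_t-\tilde g_t\rangle,\qquad\varphi_z(x)=\frac{(x-z)_+^2}x,\qquad z\ge0.$$

This function is continuously differentiable, and

$$H(0,t)=\mu-\tilde\mu,\qquad\int_0^\infty H\,dz=\tfrac13(q-\tilde q),\qquad|\partial_zH|\le1/t.$$

Both $z|H|$ and $z|\partial_zH|$ are integrable by (16). Three derivatives of $H$ in $z$ recover $g-\tilde g$.

Appendix A shows that $H$ obeys the linear equation

$$\partial_tH=\mathcal LH=\int\mathcal L_yH\,\frac{\bar g(dy)}y,\tag{19}$$

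where

$$\begin{aligned}\mathcal L_yH(z)={}&yzH'(z)-(z+3y)H(z)+y^2\mathcal JH(z)+3\int_{(z-y)_+}^zH(w)\,dw\\&+\begin{cases}zH(z-y),&y<z,\\(2y-z^2/y)\,H(0),&y\ge z,\end{cases}\\[4pt]\mathcal JH(z)={}&3z^2\int_z^\infty\frac{H(w)-H(z)}{w^4}\,dw,\qquad\mathcal JH(0)=\tfrac12H'(0).\end{aligned}\tag{20}$$

The essential point is that every value $H(w)$ with $w\ne z$ enters (20) with a nonnegative coefficient.

### B. Three inequalities

*Integral bound.* The sign structure of (20) gives $\partial_tH_+\le\mathcal LH_+$ almost everywhere. For a Lipschitz function $G$ with the decay of $H$, Fubini's theorem gives $\int\mathcal JG\,dz=-\frac13G(0)$. The term containing $G(0)$ in (20) integrates to $\frac53y^2G(0)$, and the remaining terms cancel. Thus $\int\mathcal L_yG\,dz=\frac43y^2G(0)$. Using $\int H_+(z,s)\,dz\le q(s)/3$, we find

$$\int_0^\infty H_+(z,t)\,dz\le\frac{q(s)}3+\frac23\int_s^t(\mu^2-\tilde\mu^2)_+\,dr\qquad(s<t).\tag{21}$$

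*Maximum principle.* From (20), $\mathcal L_y1=-\varphi_z(y)\le0$. Hence $\mathcal LH\le0$ at a positive maximum of $H$ with $z>0$. The same holds at $z=0$, where $\mathcal L_yH=\frac12y^2H'-yH$. Therefore

$$\max_zH_+(z,t)\ \text{ is nonincreasing in }t.\tag{22}$$

*Strict positivity at the boundary.* Suppose that $G=-H\ge0$ on the time interval $[t,2t]$. Introduce the probability density

$$\psi_\theta(z)=\tfrac12\theta^3z^{-4}e^{-\theta/z},$$

which concentrates at the origin as $\theta\to0$. Put $I=\int\psi_\theta G\,dz$. Integration by parts and Fubini's theorem give

$$\int\psi_\theta\,zG'\,dz=\theta\,\partial_\theta I,\qquad\int\psi_\theta\,\mathcal JG\,dz=\partial_\theta I.$$

We also have $(z+y)\psi_\theta(z+y)\ge(z-3y)\psi_\theta(z)$, because $(1+y/z)^{-3}\ge1-3y/z$. So the terms $zG(z-y)$ and $-zG(z)$ together contribute at least $-3yI$. Dropping the other nonnegative terms in (20), we get

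$$\partial_tI\ge(\bar\mu+\bar M_0\theta)\,\partial_\theta I-6\bar M_0I.$$

Follow the curve $\dot\theta=-\bar\mu-\bar M_0\theta$ that reaches $\theta=0$ at time $2t$. Since $\bar M_0\le1/(2t)$, this yields

$$G(0,2t)\ge\frac18\int_0^\infty\psi_\theta(z)\,G(z,t)\,dz,\qquad2^{-1/2}\le\frac\theta{t\bar\mu(t)}\le2^{1/2}.\tag{23}$$

### C. Uniqueness of the eternal solution

Set $E(t)=\int_1^t(M_0[\tilde f]-M_0[f])\,dr$, so that $|t\dot E|\le\frac12$. Then $\mu/\tilde\mu=e^{E}/\lambda$, where we are free to choose the constant $\lambda>0$. We show that $E$ is constant.

*Step 1: $E$ is controlled by its past.* Fix $s\le t$ and take $\ln\lambda=\max_{[s,t]}E$. Then $\mu\le\tilde\mu$ on $[s,t]$, and (21) with (18) gives

$$\int H_+(z,t)\,dz\le Ct\,\mu(t)^2(s/t)^{2\gamma}.$$

Since $|\partial_zH|\le1/t$, the left side is at least $\frac t2(\max H_+)^2$. Hence $\max H_+\le C\mu(t)(s/t)^\gamma$ at time $t$. By (22), the same bound holds for $\mu-\tilde\mu$ throughout $[t,2t]$. On that interval $\mu\ge\mu(t)/\sqrt2$ and $\mu/\tilde\mu\le\sqrt2$, so

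$$\max_{[s,2t]}E\le\max_{[s,t]}E+C(s/t)^\gamma.$$

Apply this with $t=Ls,\,2Ls,\,4Ls,\dots$ and sum the geometric series. Then exchange the two solutions. For all $s>0$ and $L\ge1$ we obtain

$$\sup_{[s,\infty)}E\le\max_{[s,Ls]}E+CL^{-\gamma},\qquad\inf_{[s,\infty)}E\ge\min_{[s,Ls]}E-CL^{-\gamma}.\tag{24}$$

Taking $L=1$ shows that $E$ is bounded on $(0,\infty)$.

*Step 2: $E$ is constant.* Let $E^+$ and $E^-$ be its supremum and infimum, and suppose that $\delta=E^+-E^->0$. Take $\ln\lambda=E^+$, so that $\mu\le\tilde\mu\le e^\delta\mu$. Letting $s\to0$ in (21) shows that $G=-H\ge0$ everywhere. Below, $\eta_1,\eta_2,\eta_3$ are positive constants independent of $t$.

Choose $t_0$ with $E(t_0)<E^-+\delta/4$, and choose $L$ with $CL^{-\gamma}<\delta/4$. By (24), for every $t\le t_0$ there is an $r\in[t/L,t]$ with $E(r)\le E^+-\delta/2$. Then $E\le E^+-\delta/4$ on $[re^{-\delta/2},r]$. As $\mu$ is decreasing, it follows that

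$$\int_0^\infty G(z,t)\,dz=\frac23\int_0^t(\tilde\mu^2-\mu^2)\,dr\ge\eta_1t\,\mu(t)^2.$$

On the other hand,

$$G\le\langle\varphi_z,\tilde g\rangle\le\min\{\tilde\mu,\ B^2t^2\tilde\mu^3z^{-2}\}.$$

So for a large constant $A$, at least half of the lower bound comes from the range $A^{-1}\le z/(t\mu)\le A$. In this range the weight in (23) is bounded below by a constant times $1/(t\mu)$. Therefore

$$\tilde\mu(2t)-\mu(2t)=G(0,2t)\ge\eta_2\,\mu(t).$$

This means that $E(2t)\le E^+-\eta_3$ for all $t\le t_0$. The first inequality in (24), with $L=t_0/s$ and $s\to0$, now gives $E^+\le E^+-\eta_3$. This contradiction shows that $E$ is constant.

We may thus choose $\tilde\mu=\mu$. Applying (21) with $s\to0$ in both directions gives $H=0$. Hence $g=\tilde g$ and $f=\tilde f$.

### D. The scaling function and the cluster density

If $f$ is eternal and $\alpha>0$, then $\alpha$ times the image of $f_{\alpha t}$ under $x\mapsto x/\alpha$ is also eternal. The unique eternal solution is therefore self-similar, $f_t=t^{-2}F(x/t)\,dx$, where $F$ is at first a measure. Equation (15) becomes

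$$\frac12\iint K\Delta\varphi\,F(x)F(y)\,dx\,dy=\int(x\varphi'-\varphi)F\,dx.\tag{25}$$

This is the weak form of (4). It shows that $F$ is locally of bounded variation, and feeding this back into (4) shows that $F\in C^1(0,\infty)$.

Conversely, any solution of (25) with $m_1=1$ and finite $m_{-1},m_3$ generates an eternal solution. Indeed, $\varphi=1$ gives $n=n^2+m_{-1}\ge2n^2$, so $n\le\frac12$. Hence $F$ is unique.

All subsequences in Sec. II B now have the same limit. Setting $t=1$ in (13) proves (3), since dimers are negligible. The bounds of Sec. II A then give (5). This completes the proof of (i).

Equation (4) has two more terms than the equation proposed in [3]. The term $m_{-1}F$ arises because the large clusters contribute $m_{-1}t^{-3}$ to $M_{-1}$, and this is multiplied by $k\sim t^2$ in (9). An additional $F/x$ comes from the term $j=k-1$ of the sum in (9).

All positive moments of $F$ are finite by Sec. II A. To treat negative moments, take $\varphi=(x+\varepsilon)^{-p}$ in (25). Then $\Delta\varphi\le-\frac12[\varphi(x)+\varphi(y)]$, and $K\ge y/x$. Letting $\varepsilon\to0$ gives $m_{-p-1}\le2(p+1)m_{-p}$, so these moments are finite as well.

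We may therefore put $\varphi=x^p$ in (25). The choices $p=0,-1,-2$ and $p=2,3,4,5$ give

$$\begin{gathered}m_{-1}=n(1-n),\qquad m_{-2}=2n(1-n)^2,\qquad m_{-3}=\tfrac32n(1-n)^2(4-3n),\\(1-2n)m_2=2,\qquad(2-3n)m_3=9m_2,\\(3-4n)m_4=14m_3+10m_2^2,\qquad(4-5n)m_5=20m_4+35m_2m_3.\end{gathered}\tag{26}$$

The relations for $m_2,m_3,m_4$ agree with [3]. Those for the negative moments are what pins down $n$. In Appendix B we show that the numbers (26) can be the moments of a nonnegative function only if $0.31<n<0.33$. This proves (ii).

## IV. The gap

### A. The rate function

For $k=\xi t$, Eqs. (9) and (11) suggest that $\dot c_k\approx\xi c_{k-1}-(\xi+1/\xi)c_k$. The substitution $c_k=e^{-tS(\xi)}$ leads to

$$S=W(\xi,S'),\qquad W(\xi,P)=\frac1\xi-\xi\,(e^P-1-P).\tag{27}$$

We first solve this equation. We then prove (7) by two standard devices of large deviation theory [16]: following an optimal path, and using an exponential weight.

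For $u_0=0$ or $u_0=-\infty$, and for $u>u_0$, define

$$r=\frac{e^{-u^2/2}}{\int_{u_0}^ue^{-v^2/2}\,dv},\qquad\xi=\frac1{u+r},\qquad P=\ln\frac r\xi,\qquad S=u+\xi(1+P).\tag{28}$$

Since $dr/du=-r/\xi$, we have

$$\frac d{du}\frac1\xi=1-e^P,\qquad\frac{dP}{du}=-\frac1\xi+\xi(1-e^P).$$

These relations give $dS/d\xi=P$. Equation (27) then follows from $u=1/\xi-\xi e^P$.

*The branch $S_+$* corresponds to $u_0=0$. As $u\to0$ we have $\xi\to0$, $S\to0$ and $P\to+\infty$. While $P>0$, $\xi$ increases and $dP/du\le-u$. So $P$ vanishes at a finite point $\xi_1$. The function $S_+$ is increasing and concave on $[0,\xi_1]$, with $S_+(0)=0$ and $S_+(\xi_1)=1/\xi_1$.

*The branch $S_-$* corresponds to $u_0=-\infty$. Let $X$ be a standard Gaussian variable conditioned on $X<u$. Then $1/\xi$ and $1-e^P$ are the mean and the variance of $u-X$. Thus $P<0$, and $\xi$ decreases from $\infty$ to $0$ as $u$ increases. As $u\to-\infty$ we have $\xi\simeq|u|$ and $P\simeq-\xi^{-2}$, so $S_-\simeq1/\xi$. Therefore $S_-$ is positive and decreasing on $(0,\infty)$, and $S_-<1/\xi$ by (27).

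It follows that the two branches cross at exactly one point $\xi_*<\xi_1$. We define

$$S(\xi)=\begin{cases}S_+(\xi),&\xi\le\xi_*,\\S_-(\xi),&\xi\ge\xi_*,\end{cases}\qquad\sigma=S(\xi_*).$$

Tabulated values of the error function give $(S_+,S_-)=(1.551,1.572)$ at $\xi=0.4276$ and $(1.568,1.540)$ at $\xi=0.4394$. Hence $\xi_*\approx0.43$ and $\sigma\approx1.56$.

### B. Lower bound on the densities

Keep only the gain term $j=1$ in (9). By (11), uniformly in $k\ge2$,

$$\dot c_k\ge[1-O(t^{-1})]\,\frac kt\,c_{k-1}-[1+O(t^{-1})]\Big(\frac kt+\frac tk\Big)c_k.\tag{29}$$

We begin with a crude bound. Fix $k$ and a large $t$. During $[t/2,t]$ the gain coefficient at level $j$ is at least $j/(2t)$, and the loss coefficient is at most $4(t^2+j^2)/(jt)$. Allot to level $j\le k$ the time

$$\tau_j=\frac{jt}{2(t^2+k^2)}.$$

These times add up to at most $t/2$. Integrating (29) over a time $\tau_j$ gives

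$$c_j(s)\ge\frac{j^2}{4e^2(t^2+k^2)}\,\min_{[s-\tau_j,s]}c_{j-1}.$$

Multiplying these inequalities and using $k!\ge(k/e)^k$, we obtain

$$-\ln c_k(t)\le\ln(2t)+k\ln\big[C(1+t^2/k^2)\big].\tag{30}$$

This is $o(t)$ when $k/t\to0$, as (7) requires.

Now let $k/t\to\xi>0$, and take the branch that defines $S(\xi)$. Consider the path $\kappa(s)$ given parametrically by

$$\kappa=A\int_{u_0}^ue^{-v^2/2}\,dv,\qquad s=\kappa/\xi(u),$$

with $A$ chosen so that $\kappa(1)=\xi$. Along this path $ds/du=\kappa>0$ and $\kappa'(s)=\xi(u)e^{P}$.

Fix a point $s_0<1$ of the path and divide $[s_0t,t]$ into finitely many short intervals. Suppose that on an interval of length $\tau$ the levels $l,\dots,l+j$ have gain coefficients at least $\alpha$ and loss coefficients at most $\beta$. Integrating (29) repeatedly gives

$$c_{l+j}(t'+\tau)\ge c_l(t')\,e^{-\beta\tau}\frac{(\alpha\tau)^j}{j!}.$$

Apply this along the levels $t\kappa(s)$ at the times $st$. Use Stirling's formula, let $t\to\infty$, and then refine the division. The exponential cost per unit $t$ is

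$$\int_{s_0}^1\Big[\kappa'\ln\frac{s\kappa'}\kappa-\kappa'+\frac\kappa s+\frac s\kappa\Big]ds=\Big[sS_\pm(\kappa/s)\Big]_{s_0}^1\le S(\xi).$$

The equality follows from (27) and $\kappa'=(\kappa/s)e^P$.

By (30), the cost of reaching the starting point is at most $\kappa\ln[C(1+s_0^2/\kappa^2)]$ with $\kappa=\kappa(s_0)$. This vanishes as $u\to u_0$. We conclude that

$$\limsup\,[-t^{-1}\ln c_k(t)]\le S(\xi)\qquad\text{whenever }k/t\to\xi.$$

### C. Upper bound on the densities

We first approximate $S$. For small $\delta>0$, the curves $S_+(\xi+\delta)-S_+(\delta)$ and $\max\{S_-(\xi)-\delta,0\}$ cross near $\xi_*$. Let $S^\flat$ follow the first curve up to the crossing and the second one afterwards.

Away from its two corners, $S^\flat\le W(\xi,S^{\flat\prime})$. To the right of the crossing this is immediate. To the left it holds because the concavity of $S_+$ gives $S^\flat\le S_+$ and $0\le S^{\flat\prime}\le S_+'$.

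The function $W$ is concave in $P$, and $W(\xi,0)=1/\xi$. So $(1-\delta)S^\flat$ satisfies the same inequality with a margin $\delta/\xi$. At a corner, concavity extends this to all slopes between the two one-sided slopes. Rounding off the corners in small neighborhoods therefore gives a nonnegative function $\tilde S\in C^1[0,\infty)$ with

$$\tilde S\le W(\xi,\tilde S')-\frac\delta{2\xi}.\tag{31}$$

This function vanishes at the origin and beyond some point $\rho$. It is concave up to its maximum and nonincreasing afterwards, so it is subadditive. It converges uniformly to $S$ as $\delta\to0$.

For a large $t_1$ and $t\ge t_1$, set

$$\Omega_k=\exp\big[(t-t_1)\tilde S(k/t)\big],\qquad Y=\sum_{k\ge2}\Omega_kc_k.$$

Then $\Omega_{i+j}\le\Omega_i\Omega_j$, and $\Omega_k=1$ for $k\ge\rho t$. Equation (1) gives

$$\begin{aligned}\dot Y={}&2c_1^2\Omega_2+\sum_{k\ge2}c_k\big[\dot\Omega_k+c_1K_{1,k}(\Omega_{k+1}-\Omega_k)\big]\\&+\frac12\sum_{i,j\ge2}K_{i,j}(\Omega_{i+j}-\Omega_i-\Omega_j)\,c_ic_j.\end{aligned}$$

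The first term is $O(t^{-2})$, since $\Omega_2$ is bounded.

The square bracket vanishes for $k>\rho t$. For $\xi=k/t\le\rho$, put $P=\tilde S'(\xi)$ and $b=1-t_1/t$. By (11) and (31), the bracket divided by $\Omega_k$ is, uniformly in $k$,

$$\tilde S+\xi(e^{bP}-1-bP)+o(1)\le\frac{1-\delta/2+o(1)}\xi.$$

Let $Z=\sum_{2\le k\le\rho t}(t/k)\,\Omega_kc_k$. The double sum has three parts.

- Pairs with both masses above $\rho t$ contribute a nonpositive amount.
- Pairs with exactly one mass above $\rho t$ contribute at most $-[1-O(t^{-1})]Z$. Indeed $K_{i,j}\ge j/i$ and $\sum_{j>\rho t}jc_j\ge t-\rho tM_0$.
- Pairs with both masses at most $\rho t$ contribute at most $2\rho YZ$, since $K_{i,j}\le2\rho t(1/i+1/j)$ for them.

Altogether,

$$\dot Y\le Ct^{-2}+\Big[-\frac\delta2+o(1)+2\rho Y\Big]Z.\tag{32}$$

Initially $Y(t_1)\le M_0(t_1)\le C/t_1$. For large $t_1$, a continuity argument shows that the bracket in (32) stays negative and that $Y\le C/t_1<1$ for all $t\ge t_1$. Hence

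$$c_k(t)\le e^{-(t-t_1)\tilde S(k/t)}\qquad(k\ge2).$$

The case $k=1$ of (7) is covered by (11). Letting $t\to\infty$ and then $\delta\to0$, and combining the result with Sec. IV B, we obtain (7). This proves (iii).

## V. Conclusions and discussion

We have proved that driven Brownian coagulation of stiff polymers approaches a unique scaling state. The source contributes a monomer density $1/t$ and stretches all large clusters by a factor $t$. The large clusters otherwise evolve as if there were no source. Their number is $n/t$ with $0.31<n<0.33$.

The two sides of the gap have different origins. The optimal paths for $S_+$ start at a time proportional to $t$, so the left side consists of recently formed clusters. The paths for $S_-$ start at a vanishing fraction of $t$, so the right side consists of old clusters that have escaped absorption. The estimate $e^{-2t}$ in [3] extrapolates the small-$k$ behavior of the first family. The true minimum lies where the two families meet, which is consistent with the smaller decay rate observed there.

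The convergence (3) is weak convergence, and we have not obtained a rate or a pointwise limit. Our method also uses the fact that absorption of monomers is an exact dilation, which holds only for $a=1$. We do not prove convergence for $\frac12<a<1$, the range that includes polymers in a good solvent.

## Appendix A: Derivation of the comparison equation

Subtracting the two copies of (17) gives

$$\partial_tH=\iint\Gamma_{\varphi_z}(x,y)\,(g-\tilde g)(dx)\,\bar g(dy).$$

Write $xy\,\Gamma_{\varphi_z}=U-V$, where

$$\begin{aligned}U&=(x+y)^2[\varphi_z(x+y)-\varphi_z(y)]-xy^2\varphi_z'(y),\\V&=(x+y)^2\varphi_z(x)+x^2y\,\varphi_z'(x).\end{aligned}$$

Since $\varphi_z'(x)=(1-z^2/x^2)_+$, expansion gives

$$U=\begin{cases}(x+y-z)_+^3+z(x+y-z)_+^2,&y<z,\\x^3+(2y-z^2/y)\,x^2,&y\ge z,\end{cases}$$

and, for $z>0$,

$$\begin{aligned}V={}&2yz(x-z)_++\Big(z+3y+\frac{y^2}z\Big)(x-z)_+^2+(x-z)_+^3\\&-3y^2z^2\int_z^\infty\frac{(x-w)_+^2}{w^4}\,dw.\end{aligned}$$

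The last integral equals $(x-z)_+^3/(3xz^3)$, which makes the second formula easy to check.

Now integrate against $x^{-1}(g-\tilde g)(dx)$. The functions $(x-w)_+$, $(x-w)_+^2$ and $(x-w)_+^3$ turn into $-\frac12H'(w)$, $H(w)$ and $3\int_w^\infty H$, respectively. This yields (19)–(20). The case $z=0$ follows directly from $\Gamma_{\varphi_0}=-x-y$.

## Appendix B: Bounds on the cluster density

By (26), $0<n<\frac12$. In terms of $m=m_2=2/(1-2n)$, which increases with $n$,

$$m_3=\frac{18m^2}{m+6},\qquad m_4=\frac{m^3(10m+312)}{(m+4)(m+6)},\qquad m_5=\frac{2m^4(830m+8760)}{(3m+10)(m+4)(m+6)}.$$

**Lower bound.** Suppose that $n\le0.31$, so that $m\le100/19$. We have

$$0\le\int x^{-2}(x^3-20x^2+70x-35)^2F\,dx=A_1+A_2,$$

where

$$\begin{aligned}A_1&=1225m_{-2}-4900m_{-1}+6300n-2870,\\A_2&=m_4-40m_3+540m_2=\frac{10m^4+132m^3+2520m^2+12960m}{(m+4)(m+6)}.\end{aligned}$$

The derivative $dA_1/dn=2450(1-n)(1-3n)+1400+9800n$ is positive in this range. Hence $A_1\le A_1(0.31)<-1600$.

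The inequality $A_2<1590$ is equivalent to

$$10m^4+132m^3+930m^2-2940m-38160<0.$$

By Descartes' rule this polynomial has one positive root. It is negative at $m=100/19$, where its value is about $-954$. So it is negative for all smaller positive $m$. Thus $A_1+A_2<0$, a contradiction.

**Upper bound.** Suppose that $n\ge0.33$, so that $m\ge100/17$. We have

$$0\le\int x^{-3}(x^4-30x^3+210x^2-320x+90)^2F\,dx=A_3+A_4,$$

where

$$\begin{aligned}A_3&=8100m_{-3}-57600m_{-2}+140200m_{-1}-139800n+63480,\\A_4&=m_5-60m_4+1320m_3-13240m_2\\&=-20\,\frac{7m^5+654m^4+9704m^3+66344m^2+158880m}{3m^3+40m^2+172m+240}.\end{aligned}$$

On $[0.33,0.5]$ we have $dm_{-3}/dn<0$, $dm_{-2}/dn\ge-\frac12$ and $dm_{-1}/dn\le0.34$. Hence $A_3$ is decreasing, and $A_3\le A_3(0.33)<36700$.

The inequality $A_4<-37000$ is equivalent to

$$7m^5+654m^4+4154m^3-7656m^2-159320m-444000>0.$$

This polynomial also has one positive root. It is positive at $m=100/17$, where its value is about $3.2\times10^4$. So it is positive for all larger $m$. Thus $A_3+A_4<0$, again a contradiction.
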